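# Maximal charge and maximal coupling for gauged Q-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all finite-energy stationary solutions of the nonlinear Klein–Gordon–Maxwell system in $\mathbb R^3$, with no assumption on symmetry, sign, frequency or magnetic field. For smooth potentials with a unique massive vacuum that are nondecreasing at large field, we prove two conjectures. No such solution exists at strong coupling, as conjectured for stable solutions by Benci and Fortunato. At every nonzero coupling there is a maximal charge, and in fact the whole set of solutions is compact modulo translations. Both statements fail for an attractive term $-|\psi|^p$ with $2<p<3$. For the sextic potential, ring-shaped solutions show that the maximal charge is at least $e^{c/q^2}$ at small coupling $q$.

## 1. Introduction

Consider a complex scalar field $\psi$ with potential $W(|\psi|)$, coupled to the Maxwell field with coupling constant $q>0$. We scale the mass to $1$ and write $W(s)=\frac12s^2+N(s)$.

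A stationary solution has $\psi=e^{-i\omega t}u(x)$ and time-independent gauge potentials $\Phi/q$ and $A/q$. Put
$$D=\nabla-iA,\qquad \Omega=\omega-\Phi,\qquad \rho=\Omega|u|^2,\qquad j=\operatorname{Im}(\bar u\,Du).$$
In the Coulomb gauge the field equations are
$$-D^2u+W'(|u|)\frac u{|u|}=\Omega^2u,\qquad -\Delta\Phi=q^2\rho,\qquad -\Delta A=q^2j,\qquad \operatorname{div}A=0.\tag{1.1}$$

A **Q-ball** is any distributional solution with $0\ne u\in H^1(\mathbb R^3;\mathbb C)$, $\Phi,A\in\dot H^1$, $\omega\in\mathbb R$ and $W'(|u|)\in L^1_{\rm loc}$. This includes excited states, shells, spinning solutions and multi-lump configurations. Its charge is $Q=\int\rho$, and its electric charge is $qQ$.

### Previous results

Coleman [C] suspected that Coulomb repulsion destabilizes Q-balls. Benci and Fortunato proved that stable Q-balls exist for small $q$ [BF11, BF14], and they also constructed spinning ones [BF10]. Two questions about the limits of existence remained.

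*Is there a maximal coupling?* In [BF11] it is conjectured that stable Q-balls do not exist for large $q$. Numerical work supports this [GNPS]. The nonexistence theorems of [DM, MR] impose conditions on $W$ and $\omega$ that do not involve $q$, so they cannot detect such a threshold.

*Is there a maximal charge?* Lee, Stein-Schabes, Watkins and Widrow predicted one for stable Q-balls [LSWW], but their argument was found to be incorrect in [GNS]. On numerical evidence, a maximal charge for massive fields was suggested again in [GNPS]. For spherical solutions there are asymptotic arguments [LG] and thin-wall approximations [HRRV]. For related Coulomb models, minimizers of large mass are known not to exist [LO], but energy comparison says nothing about other critical points.

I know of no earlier proof of either conjecture.

### New results

The basic hypothesis is:

**(W)** $W\in C^2([0,\infty))$, $W(0)=W'(0)=0$, $W''(0)=1$, $W(s)>0$ for $s>0$, and there is $s_0>0$ with $W'\ge0$ on $[s_0,\infty)$.

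**Theorem 1 (maximal coupling).** *Assume (W) and $N'(s)=O(s^2)$ as $s\to0$. There is $q_*(W)<\infty$ such that no Q-ball exists for $q>q_*$.*

**Theorem 2 (maximal charge).** *Assume (W) and $N'(s)=o(s^2)$ as $s\to0$, and let $q>0$. There are $c,C>0$, depending only on $W$ and $q$, such that every Q-ball satisfies, after a translation,*
$$|u(x)|+|\nabla u(x)|\le Ce^{-c\sqrt{|x|}},\qquad c\le|Q|\le C .$$
*Modulo translations, the set of Q-balls is compact in $H^1\times\dot H^1\times\dot H^1\times\mathbb R$. In particular their energies are bounded. If $u=f(r,x_3)e^{in\vartheta}$ in cylindrical coordinates, then $|n|\le C$.*

Both conditions at the origin hold whenever $W$ is a smooth function of $|\psi|^2$. Examples are the flat potential $\frac12\log(1+s^2)$ and the sextic potential
$$W(s)=\tfrac12s^2-\tfrac14s^4+\tfrac\gamma6s^6,\qquad \gamma>\tfrac3{16}.\tag{1.2}$$

The next theorem uses the hypotheses of [BF11] in place of (W). They require that $W\ge0$, that $W$ is $C^2$ near $0$ with $N=o(s^2)$, that $N$ is negative somewhere, and that $|N'(s)|\le C(s^{r-1}+s^{2-2/r})$ for some $r\in(2,6)$.

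The stable Q-balls of [BF11, BF14], called *hylomorphic solitons*, minimize the energy at fixed nonzero charge. Stability is meant in the sense of those papers, which assume that the Cauchy problem is well posed. Set
$$q_1=3\sup_{s>0}\frac{-N(s)}{s^3},\qquad q_0=3\sup\Big\{\frac{-N(s)}{s^3}:\ s>0,\ N\le0\text{ on }[0,s]\Big\},$$
with $\sup\emptyset=0$. If $\{N<0\}$ is an interval with endpoint $0$, then $q_0=q_1$.

**Theorem 3 (the critical coupling).** *Under the hypotheses of [BF11]:*

*(a) If $q\ge q_1$, there is no Q-ball with $A=0$ and either $|\omega|\le1$ or $u\ge0$. In particular there is no hylomorphic soliton.*

*(b) If $q<c_0q_0$, where $c_0>0$ is an absolute constant, hylomorphic solitons exist.*

If $N=-s^p/p$ near $0$ with $2<p<3$, then $q_0=\infty$. So the conjecture of [BF11] is true when $N=O(s^3)$, and false for these potentials, which its hypotheses allow.

An existence theorem for arbitrary $q$ is stated in [MR], under a condition on $N$ that depends on $q$. By (a), it cannot apply for all $q$ to one fixed potential with $N=O(s^3)$.

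**Theorem 4 (rings).**

*(a) For the potential (1.2) there is $c>0$ such that, for every small $q$, there is a Q-ball with $u>0$, $A=0$ and $Q\ge e^{c/q^2}$.*

*(b) If $N(s)=-s^p/p$ near $0$ with $2<p<3$, then for every $q>0$ there are Q-balls of arbitrarily large charge.*

By (b), the exponent $3$ is the threshold for both Theorem 1 and Theorem 2. By (a), the maximal charge exceeds every power of $1/q$, so the spherical thin-wall estimates do not describe it.

We do not treat nonstationary localized solutions, the stability of the rings, or the borderline case $N\sim-s^3$ of Theorem 2.

### Method

The main argument is the proof of Theorem 2. The electric potential of a Q-ball is at most $1$, so its lumps are sparse on large scales. We use this to build a monotone vector field that is constant near every lump and stays within a bounded distance of the identity. When the force balance is tested with this field, the short-range attraction is almost invisible, while the leading Coulomb terms all have the same sign. The field must therefore take the same value on all the lumps, and this bounds their diameter.

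The vector field is built from the ball construction of Jerrard and Sandier [J, S]. We also use the sliding method and an inequality of Lions [L]. The role of the exponent $3$ is known for the Schrödinger–Poisson equation [R, BS]. The rings are analogous to large toroidal equilibria of the liquid drop model [RW, dPMZ].

**Notation.** We write $v=|u|$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $G(x)=1/(4\pi|x|)$ and $K=-\nabla G=x/(4\pi|x|^3)$. Repeated coordinate indices are summed.

## 2. Preliminaries

In this section we assume (W) and $N'=O(s^2)$, and $C$ may depend on the solution.

### Regularity

Replacing $(\omega,\Phi)$ by $(-\omega,-\Phi)$, we may take $\omega\ge0$. Testing $-\Delta\Phi+q^2v^2\Phi=q^2\omega v^2$ with $\Phi_-$ and with $(\Phi-\omega)_+$ gives
$$0\le\Phi\le\omega,\qquad 0\le\Omega\le\omega.\tag{2.1}$$
Kato's inequality gives
$$\Delta v\ge W'(v)-\Omega^2v.\tag{2.2}$$

Since $W'(s)\ge-Cs$, the local estimate for subsolutions shows that $v$ is bounded and tends to $0$ at infinity. Thus $\rho,j\in L^1\cap L^2$, and $\Phi=q^2G*\rho$ and $A=q^2G*j$ are bounded and tend to $0$. Interior estimates for $\Delta u=2iA\cdot\nabla u+O(1)u$ give
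$$|u(x)|+|\nabla u(x)|\le C\|u\|_{L^2(B_1(x))},\tag{2.3}$$
where $C$ depends only on $W$ and on bounds for $\omega$, $v$ and $A$. By Schauder theory the solution is $C^2$.

### Identities

The equations give $\operatorname{div}j=0$ and
$$\tfrac12\Delta v^2=|Du|^2+W'(v)v-\Omega^2v^2.\tag{2.4}$$
Testing the equation for $\Phi$ with $v$ and with $\Phi$ gives Lions' inequality
$$2q\int\Omega v^3=\frac2q\int\nabla\Phi\cdot\nabla v\le\int|\nabla v|^2+\int\Phi\,\Omega v^2.\tag{2.5}$$

Put $J=(\rho,j)$, $[J,J']=\rho\rho'-j\cdot j'$, and
$$S_{kl}=\operatorname{Re}(\overline{D_ku}\,D_lu)-\tfrac12\delta_{kl}\big(|Du|^2+2W(v)-\Omega^2v^2\big)+A_kj_l .$$
Using $D_lD_ku=D_kD_lu+i(\partial_kA_l-\partial_lA_k)u$ and (1.1), we find
$$\partial_lS_{kl}=j\cdot\partial_kA-\rho\,\partial_k\Phi=q^2[J,K_k*J].\tag{2.6}$$
Since $K$ is odd, every Lipschitz vector field $X$ satisfies
$$\int S_{kl}\,\partial_lX_k+\frac{q^2}2\iint[J(x),J(y)]\,(X(x)-X(y))\cdot K(x-y)\,dx\,dy=0.\tag{2.7}$$
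To justify this, cut $X$ off at a large radius and use dominated convergence. Both $S$ and $|J|\,(G*|J|)$ are integrable.

**Lemma 5.** *Every Q-ball has $\omega\le1$ and $v\le(s_0^2+q^{-2})^{1/2}$.*

*Proof.* Suppose $\omega>1$. Let
$$e=v^2+|Du|^2,\qquad w=\frac{\langle x\rangle^2}{1+\varepsilon\langle x\rangle^2},\qquad X=wx .$$
Uniformly in $\varepsilon\in(0,1)$ we have $|\nabla^kw|\le C_kw\langle x\rangle^{-k}$ and $wI\le\nabla X\le3wI$. Since $w$ is radially increasing,
$$|X(x)-X(y)|\le3(w(x)+w(y))|x-y|.$$

Below, $o(1)$ denotes a bounded function that is independent of $\varepsilon$ and vanishes at infinity. By (2.4), the coefficient of $-\delta_{kl}$ in $S_{kl}$ equals $\frac14\Delta v^2+O(v^3)$. Also $|J|\le Ce$, and both $A$ and $G*|J|$ are $o(1)$. Integrating the term $\Delta v^2$ by parts in (2.7), we get
$$\int w|Du|^2\le\int o(1)\,we .$$
Multiplying (2.4) by $w$ and integrating gives
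$$(\omega^2-1)\int wv^2\le\int w|Du|^2+\int o(1)\,we .$$
Hence $\int we\le\int o(1)\,we$. Absorb the part of the right side outside a large fixed ball and let $\varepsilon\to0$. This gives $\langle x\rangle^2e\in L^1$.

By (2.3), $e=o(|x|^{-2})$. So $\langle x\rangle^2J\in L^1\cap L^\infty$, which implies $|\nabla\Phi|+|\nabla A|=O(|x|^{-2})$. Now
$$(-D^2+V_1+V_2)u=(\omega^2-1)u,\qquad V_1=N'(v)/v,\quad V_2=\omega^2-\Omega^2 .$$
The functions $\langle x\rangle V_1$, $V_2$, $x\cdot\nabla V_2$ and $\langle x\rangle\nabla\times A$ are bounded and vanish at infinity. A magnetic Schrödinger operator with these properties has no positive eigenvalue [AHK, Theorem 1.3]. This contradiction proves $\omega\le1$.

Next put $P=v^2+q^{-2}\Omega^2$. Since $\Delta\Omega=q^2v^2\Omega$, (2.4) gives $\frac12\Delta P\ge W'(v)v$. The open set $\{P>s_0^2+q^{-2}\omega^2\}$ is bounded. On it $v>s_0$, so $P$ is subharmonic there. By the maximum principle the set is empty. ∎

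## 3. A sliding lemma and the proof of Theorem 1

Let $M$ be an upper bound for $v$. Choose $\kappa>0$ and $\sigma\in(0,\frac18]$, depending only on $W$ and $M$, with
$$|N'(s)|\le\kappa s^2,\qquad W(s)\ge2\sigma s^2\qquad(0\le s\le M+1).$$
For $\delta>0$ define the *charged core*, a compact set, by
$$\Sigma=\{x:\ v(x)\ge\delta,\ \Omega(x)^2\ge\sigma\}.$$

**Lemma 6.** *For each $\delta\in(0,\delta_0(W,M)]$ there is $R_0=R_0(W,M,\delta)$ with the following property. If $y$ can be joined to infinity by a path staying at distance greater than $R_0$ from $\Sigma$, then $v(y)<\delta$.*

*Proof.* Let $\widetilde W=W-\sigma s^2$. For small $\delta$ we have $\widetilde W'(\delta)>0$ and $\widetilde W>\widetilde W(\delta)$ on $(\delta,M+1]$. So the even solution of $h''=\widetilde W'(h)$ with $h(0)=\delta$ increases to $M+1$ on a finite interval $[0,T]$.

Take $R_1=2\max_{[0,T]}h'/(\sigma\delta)$ and $R_0=R_1+T$. Define $b(x)=h((|x|-R_1)_+)$ on $\overline B_{R_0}$. Then $b\ge\delta=b(0)$, $b>M$ on the boundary, and
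$$\Delta b\le W'(b)-\sigma b .$$
On the sphere $|x|=R_1$ we use this inequality for the $C^2$ function $h(|x|-R_1)$, which touches $b$ from above there.

Slide the centre of $b$ along the path, starting far away, where $v<\delta$. Suppose there is a first position at which $b$ touches $v$. The contact point is interior and has $v\ge\delta$. It does not lie in $\Sigma$, so $\Omega^2<\sigma$ there. Then (2.2) gives $\Delta v>W'(v)-\sigma v\ge\Delta b$, which is impossible at a contact from above. So no contact occurs, and $v(y)<b(0)=\delta$. ∎

*Proof of Theorem 1.* Let $q\ge1$ and $M=(s_0^2+1)^{1/2}$. Fix $\delta\le\min(\delta_0,1/\kappa)$, so that $W'\ge0$ on $[0,\delta]$. In this proof constants depend only on $W$.

We first show that $\Sigma$ is empty for large $q$. Let $v(x_0)\ge\delta$ and write $B_r=B_r(x_0)$. By (2.4), $\Delta v^2\ge-C$. Hence there is $r_0>0$ such that the mean of $v^2$ over $B_r$ is at least $\delta^2/2$ for all $r\le r_0$.

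Let $m(r)=\sup_{B_r}\Omega$. Testing $\Delta\Omega=q^2v^2\Omega$ with a cutoff function gives
$$q^2\int_{B_r}v^2\Omega\le Cr\,m(2r).$$
The function $m(2r)-\Omega$ is nonnegative and superharmonic in $B_{2r}$. For $y\in B_{r/2}$, its mean value inequality on $B_{3r/2}(y)\supset B_r$ gives
$$m(2r)-\Omega(y)\ge\frac{8}{27M^2|B_r|}\int_{B_r}v^2\,(m(2r)-\Omega)\ge\frac8{27M^2}\Big(\frac{\delta^2}2-\frac C{q^2r^2}\Big)m(2r).$$
Thus $m(r/2)\le(1-c)\,m(2r)$ whenever $C'/q\le r\le r_0$. Iteration gives $\Omega(x_0)\le Cq^{-c'}$ with $c'>0$.

For large $q$, therefore, $\Sigma=\emptyset$. Lemma 6 then gives $v<\delta$ everywhere, so $W'(v)\ge0$. Integrating (2.4) gives
$$\int|\nabla v|^2\le\int|Du|^2=\int\big(\Omega^2v^2-W'(v)v\big).\tag{3.1}$$
Combine this with (2.5) and $0\le\Omega\le\omega\le1$:
$$2q\int\Omega v^3\le\int\big(\omega\Omega v^2-W'(v)v\big)\le\int\Omega\big(v^2-W'(v)v\big)\le\kappa\int\Omega v^3 .$$
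If also $2q>\kappa$, then $\Omega v=0$, and (3.1) forces $v=0$. ∎

## 4. A monotone map that freezes a sparse set

**Lemma 7.** *Let $\{x_a\}$ be a finite subset of $\mathbb R^3$ with*
$$\sup_x\sum_a(1+|x-x_a|)^{-1}\le\Lambda .$$
*For each $t\ge1$, the balls $\overline B_t(x_a)$ are covered by finitely many disjoint closed balls of radius at most $te^{5\Lambda t}$.*

*For each $\ell\ge1$ there is a map $Y_\ell:\mathbb R^3\to\mathbb R^3$ such that:*

1. *$Y_\ell$ is $3$-Lipschitz, and $(Y_\ell(x)-Y_\ell(y))\cdot(x-y)\ge0$ for all $x,y$;*
2. *$Y_\ell$ is constant on each $\overline B_\ell(x_a)$;*
3. *$|Y_\ell(x)-x|\le2\ell e^{10\Lambda\ell}$ for all $x$.*

No constant here depends on the number of points.

*Proof. Growing the balls.* For small $t$, start from the disjoint balls $\overline B_t(x_a)$. As $t$ increases, a ball carrying $n$ of the points keeps its centre and has radius $tn$. When two balls meet, replace them by one ball that contains both and whose radius is the sum of their radii. Repeat until the balls are disjoint, and then continue the growth.

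This defines families $\mathcal B_t$ of disjoint closed balls whose union increases with $t$. A ball carrying $x_a$ contains $\overline B_t(x_a)$, because both growth and merging preserve this property.

*Bounding the radii.* Let $t\ge1$, and let $B\in\mathcal B_t$ carry $n$ points. Trace the mergers backwards, always following the ball that carries more points. We obtain a point $x_a$ and nested balls containing it. They carry $1=n_0<n_1<\dots<n_k=n$ points, with $n_{i+1}\le2n_i$, and have radii at most $tn_i$.

The points added in passing from $n_i$ to $n_{i+1}$ lie within $4tn_i$ of $x_a$. Hence
$$\Lambda\ge\sum_i\frac{n_{i+1}-n_i}{5tn_i}\ge\frac{\log n}{5t}.$$
This proves the first assertion.

*Constructing the map.* Put
$$p_t(x)=\tfrac12|x|^2+\tfrac12\sum_{\overline B_r(z)\in\mathcal B_t}\big(r^2-|x-z|^2\big)_+,\qquad Y_\ell=\frac1\ell\int_\ell^{2\ell}\nabla p_t\,dt .$$
We have $\nabla p_t=z$ in $B_r(z)$ and $\nabla p_t=x$ outside the balls. This gives properties 2 and 3.

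The distributional Hessian of $p_t$ is
$$I\,\mathbf 1_{\text{outside the balls}}\,dx+\sum_{B\in\mathcal B_t}r_B\,\mathbf n\otimes\mathbf n\,dS|_{\partial B},$$
where $r_B$ is the radius of $B$ and $\mathbf n$ is the unit normal. Between mergers, $r_B\,dt=t\,dr_B\le2\ell\,dr_B$. The annuli swept out by the growing spheres are disjoint, because the union of the balls increases. So the time average of the surface terms lies between $0$ and $2I\,dx$. Thus $0\le\nabla Y_\ell\le3I$, which gives property 1. ∎

## 5. Proof of Theorem 2

In this section all constants depend only on $W$ and $q$. Let $M$ be the bound of Lemma 5.

### Step 1. At small amplitude the repulsion dominates

Put $V=1-\Omega$, so that $V\ge\Phi\ge0$. Since $1-\Omega^2\ge V$, (2.2) gives $\Delta v\ge Vv+N'(v)$.

Let $C_0=\max(2M,2\kappa/q^2)$. On the set $\{v>C_0V\}$ we have $\Omega\ge\frac12$, and therefore
$$\Delta(v-C_0V)\ge(C_0q^2\Omega-\kappa)v^2\ge0 .$$
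Since $v\to0$ at infinity, the maximum principle gives $v\le C_0V$ everywhere.

Fix $\delta\le\delta_0$ so small that $|N'(s)|\le s^2/(2C_0)$ on $[0,\delta]$. Then
$$\Delta v\ge\tfrac12Vv\ge\tfrac12\Phi v\qquad\text{on }\{v<\delta\}.\tag{5.1}$$
It follows that $\Sigma\ne\emptyset$. Otherwise Lemma 6 and (5.1) would make $v$ subharmonic on $\mathbb R^3$, and hence zero.

### Step 2. The core is sparse

Let $\{x_a\}$ be a maximal $2$-separated subset of $\Sigma$. Harnack's inequality for $\Delta\Omega=q^2v^2\Omega$ gives $\Omega\ge c$ on $B_1(x_a)$. From $\Delta v^2\ge-C$ and $v(x_a)\ge\delta$ we get $\int_{B_1(x_a)}v^2\ge c$. Therefore
$$\int_{B_1(x_a)}\rho\ge c,\qquad c\sum_a\langle x-x_a\rangle^{-1}\le\Phi(x)\le1.\tag{5.2}$$
So Lemma 7 applies with $\Lambda=C$.

### Step 3. Decay away from the core

Let $d(x)=\min_a|x-x_a|$. Apply the first part of Lemma 7 with $t=R_0+3$. The complement of the resulting balls is path connected, and its points are at distance greater than $R_0$ from $\Sigma$. By Lemma 6, $v<\delta$ on this complement. The balls have bounded radii, so $v(x)<\delta$ whenever $d(x)\ge C$.

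If $d=d(x)$ is large, (5.1) and (5.2) give $\Delta v\ge k^2v$ on $B_{d/2}(x)$, with $k^2=c/d$. Comparison with a multiple of $\sinh(k|y-x|)/(k|y-x|)$ yields
$$v\le Ce^{-c\sqrt d}.$$

Testing (2.4) with a cutoff function gives $\|j\|_{L^2(B_1(y))}\le Ce^{-c\sqrt{d(y)}}$. Since $G\in L^2_{\rm loc}$,
$$|A(x)|\le C\sum_a\int\langle x-y\rangle^{-1}e^{-c\sqrt{|y-x_a|}}\,dy\le C\sum_a\langle x-x_a\rangle^{-1}\le C .$$
So (2.3) holds with a uniform constant, and we obtain
$$|u|+|\nabla u|+|J|+|S|\le Ce^{-c\sqrt d},\qquad |K|*|J|\le C\sum_a\langle x-x_a\rangle^{-2}\le C.\tag{5.3}$$

### Step 4. Decomposition into lumps

Put
$$w_a=\langle x-x_a\rangle^{-10},\qquad \chi_a=\frac{w_a}{\sum_bw_b},\qquad r_{ab}=|x_a-x_b| .$$
Since $\langle d\rangle^{-10}\le\sum_bw_b\le C$, we have
$$(\chi_a+|\nabla\chi_a|)e^{-c\sqrt d}\le Cw_a,\qquad \chi_a\chi_be^{-c\sqrt d}\le Cw_aw_b.\tag{5.4}$$
By (5.2), $Q_a:=\int\chi_a\rho\ge c$.

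Parallel currents attract, so the magnetic force could compete with the Coulomb repulsion. We therefore split $j$ into pieces with small integrals. For $L\ge1$ let $h(x)=x-Y_L(x)$, and define
$$j_a=\chi_aj+(j\cdot\nabla\chi_a)\,h,\qquad J_a=(\chi_a\rho,\,j_a).$$
Then $\sum_aJ_a=J$. Since $\operatorname{div}j=0$, integration by parts gives
$$\Big|\int j_a\Big|=\Big|\int\chi_a\,(j\cdot\nabla)Y_L\Big|\le C\int_{|x-x_a|\ge L}w_a\le CL^{-7},$$
with $C$ independent of $L$.

Fix $L=L(W,q)$ so that $|\int j_a|\le Q_a/2$ for every $a$. Then $|h|\le C$, $|J_a|\le Cw_a$, and
$$\mu_{ab}:=\Big[\int J_a,\int J_b\Big]\ge\tfrac34Q_aQ_b\ge c.\tag{5.5}$$

Define the pair forces
$$F_{ab}=\iint[J_a(x),J_b(y)]\,K(x-y)\,dx\,dy=-F_{ba}.$$
For $a\ne b$ we claim that
$$F_{ab}=\mu_{ab}K(x_a-x_b)+O(r_{ab}^{-3}).\tag{5.6}$$
Indeed, where both $|x-x_a|$ and $|y-x_b|$ are at most $r_{ab}/4$,
$$|K(x-y)-K(x_a-x_b)|\le Cr_{ab}^{-3}\big(|x-x_a|+|y-x_b|\big).$$
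The remaining region contributes $O(r_{ab}^{-7})$, because $|K|*w_a\le C$ and $\int_{|x-x_a|>s}w_a\le Cs^{-7}$.

### Step 5. Force balance

For arbitrary vectors $z_a\in\mathbb R^3$, let $X=\sum_a\chi_az_a$. Then
$$\nabla X=\sum_{a,b}\chi_a\chi_b\,(z_a-z_b)\otimes\nabla\log w_a .$$
By (5.4) and $\int w_aw_b\le Cr_{ab}^{-10}$,
$$\int e^{-c\sqrt d}\,|\nabla X|\le C\sum_{a\ne b}|z_a-z_b|\,r_{ab}^{-10}.\tag{5.7}$$

For each coordinate $k$,
$$\sum_a(z_a)_kJ_a=X_kJ+\big(0,(j\cdot\nabla X_k)h\big).$$
Testing (2.6) with the bounded field $X$ therefore gives
$$\frac12\sum_{a\ne b}(z_a-z_b)\cdot F_{ab}=-\frac1{q^2}\int S_{kl}\,\partial_lX_k-\int(j\cdot\nabla X_k)\;h\cdot(K_k*j).$$
We bound the right side by (5.3) and (5.7), and insert (5.6) on the left. The result is
$$\sum_{a\ne b}\mu_{ab}\frac{(z_a-z_b)\cdot(x_a-x_b)}{r_{ab}^3}\le C_1\sum_{a\ne b}\frac{|z_a-z_b|}{r_{ab}^3},\tag{5.8}$$
with $C_1=C_1(W,q)$, for every choice of the vectors $z_a$.

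### Step 6. Conclusion

By (5.5) we can fix $\ell=\ell(W,q)\ge1$ so that $2\ell\mu_{ab}>C_1$ for all $a,b$. Take $z_a=Y_\ell(x_a)$.

Suppose $z_a\ne z_b$, and let $\xi=(z_a-z_b)/|z_a-z_b|$. The map $Y_\ell$ takes the values $z_a$ and $z_b$ at the points $x_a-\ell\xi$ and $x_b+\ell\xi$. Its monotonicity gives
$$(z_a-z_b)\cdot(x_a-x_b)\ge2\ell\,|z_a-z_b| .$$
So for every such pair, the term on the left of (5.8) strictly exceeds the term on the right. Hence all the $z_a$ are equal.

By property 3 of Lemma 7, all the $x_a$ now lie in one ball of radius $2\ell e^{10\Lambda\ell}$. Translate one of them to the origin. Then (5.3) gives the stated decay and $|Q|\le C$, while (5.2) gives $|Q|\ge c$.

For compactness, take a sequence of Q-balls centred in this way. Elliptic estimates give a subsequence converging in $C^1_{\rm loc}$, with convergent frequencies. By the uniform decay, $u$ converges in $H^1$ and $J$ converges in $L^{6/5}$. Hence $\Phi$ and $A$ converge in $\dot H^1$. The limit solves (1.1) and has $v(0)\ge\delta$, so it is a Q-ball.

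Finally, let $u=f(r,x_3)e^{in\vartheta}$. The nonempty set $\{v\ge\delta\}$ is rotation invariant and has diameter at most $C$. So $r\le C$ on it, and there $|n|\delta\le r|\nabla u|\le C$. ∎

## 6. Proof of Theorem 3

The phase space of [BF11] contains the electrostatic states $(u,\theta,\mathbf E)\in H^1\times L^2\times L^2$, with $u$ real and $\operatorname{div}\mathbf E=-q\theta u$. Their energy and charge are
$$\mathcal E=\int\Big(\tfrac12\big(|\nabla u|^2+\theta^2+|\mathbf E|^2\big)+W(|u|)\Big),\qquad \mathcal C=\int\theta u .$$
We quote two results from [BF11, §4.2]; see also [BF14].

- A minimizer of the energy at fixed nonzero charge is electrostatic and gives a solution of (1.1) with $A=0$.
- If some state has $\mathcal E<|\mathcal C|$, then hylomorphic solitons exist. Smallness of $q$ is used there only to produce such a state.

In the first statement we may take $u\ge0$, by passing to $(|u|,\theta\operatorname{sgn}u,\mathbf E)$.

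**(a)** Consider a Q-ball with $A=0$ and $\omega\ge0$. By the subcritical growth of $W'$, we have $u\in W^{2,s}_{\rm loc}$ for all finite $s$, and $u,\Phi\to0$ at infinity. So (2.1), (2.5) and (2.7) remain valid.

If $u\ge0$, then $u>0$ by the strong maximum principle. In that case $\omega>1$ would give $-\Delta u\ge cu$, with a fixed $c>0$, on arbitrarily large balls. Testing with the first Dirichlet eigenfunction of such a ball rules this out. Thus $\omega\le1$ in both cases.

With $X=x$, (2.7) is the Pohozaev identity
$$\int\big(|\nabla u|^2+6W(v)\big)=\int(3\Omega^2+\Phi\Omega)v^2.\tag{6.1}$$
Together with (2.5), it gives
$$\int\big(6W(v)+2q\Omega v^3-(\Omega^2+2\omega\Omega)v^2\big)\le0 .$$
Since $W\ge0$ and $0\le\Omega\le\omega\le1$, the integrand is at least
$$\Omega\big(6N(v)+2qv^3\big)+\Omega(1-\Omega)v^2 .$$
For $q\ge q_1$ the first term is nonnegative, and the second is at least $\Phi\rho$. Hence $\int|\nabla\Phi|^2=q^2\int\Phi\rho=0$. So $\rho=0$, and (6.1) gives $u=0$.

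**(b)** Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Suppose $N\le0$ on $[0,s]$. Take
$$u=\theta=s\chi(x/R),\qquad \mathbf E=q\nabla G*u^2,\qquad R=(qs)^{-1/2}.$$
Then, with an absolute constant $C$,
$$\mathcal E-\mathcal C\le C\big(s^2R+q^2s^4R^5\big)+\tfrac{4\pi}3R^3N(s)=s^3R^3\Big(2Cq+\tfrac{4\pi}3\frac{N(s)}{s^3}\Big).$$
If $q<c_0q_0$ with $c_0=2\pi/(9C)$, this is negative for some admissible $s$. ∎

## 7. Proof of Theorem 4

We bend a two-dimensional ground state into a large ring by a Lyapunov–Schmidt reduction. The radius is then chosen so that tension balances Coulomb repulsion.

### Scaling

In case (a), put $f(s)=s^3-\gamma s^5$, $\eta=1$, $\beta=q^2$ and $u=w$.

In case (b), $q$ is fixed. Put $f(s)=|s|^{p-2}s$ and
$$u(x)=\eta^{1/(p-2)}w(\sqrt\eta\,x),\qquad \beta=q^2\eta^{(6-2p)/(p-2)},$$
and use $\sqrt\eta\,x$ as the new variable. Here $\eta\to0$ as $\beta\to0$. The solutions below have $w$ uniformly bounded, so only the form of $W$ near $0$ matters.

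In both cases we let $\beta\to0$. Fix $\nu>0$ as below, and write $\Omega=\Omega_0+\eta\Theta$ with $\Omega_0=\sqrt{1-\eta\nu}$. For $A=0$ and real $w$, the system becomes
$$-\Delta w+\mathcal Vw=f(w),\qquad \Delta\Theta=\beta\Omega w^2,\qquad \mathcal V=\frac{1-\Omega^2}\eta=\mu(\Theta),\tag{7.1}$$
where $\mu(t)=\nu-2\Omega_0t-\eta t^2$. The frequency is $\omega=\Omega(\infty)$.

### The cross-section

Let $U$ be the positive radial decaying solution of $-\Delta U+\nu U=f(U)$ in $\mathbb R^2$. It exists, and the kernel of $-\Delta+\nu-f'(U)$ is spanned by $\partial_1U$ and $\partial_2U$, in the following cases:

- in case (a), for $0<\nu<\nu_*=3/(16\gamma)$, and then $U^2<1/\gamma$ [LR, Theorem 2];
- in case (b), for $\nu=1$ ([K]; see also [LR, §1]).

Put $\mathsf m=\int U^2$, $\tau=\mathsf m^{-1}\int|\nabla U|^2$ and $H(s)=\int_0^sf$. The Nehari and Pohozaev identities are
$$(\tau+\nu)\mathsf m=\int f(U)U,\qquad \nu\mathsf m=2\int H(U).\tag{7.2}$$

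We need $\lim_{\beta\to0}\mu(\tau/\Omega_0)>0$. In case (b), $\tau=(p-2)/2$, and the limit is $3-p>0$. In case (a), (7.2) gives
$$\tau\mathsf m=\tfrac12\int U^4\big(1-\tfrac43\gamma U^2\big),\qquad \int U^2\big(1-\tfrac43\gamma U^2\big)^2=\Big(1-\frac\nu{\nu_*}\Big)\mathsf m .$$
By Cauchy–Schwarz, $\tau\le(2\gamma)^{-1}(1-\nu/\nu_*)^{1/2}$. Since $\nu_*<1$, we can fix $\nu$ so close to $\nu_*$ that
$$\mu(\tau/\Omega_0)=\nu-2\tau-\frac{\tau^2}{1-\nu}>0 .$$

Now fix $t_\pm$ and $\alpha>0$ such that $0<t_-<\lim\tau/\Omega_0<t_+$, and $\mu\ge5\alpha^2$ on $[0,t_+]$ for small $\beta$. Then $U$ and $\nabla U$ are $O(e^{-2\alpha|y|})$. For $t\in[t_-,t_+]$ set
$$R=\exp\frac{2\pi t}{\beta\,\Omega_0\mathsf m}.$$
All estimates below are uniform in $t$ as $\beta\to0$.

### The function space

Let $\Gamma$ be the circle $\{r=R,\ x_3=0\}$, and put $y=(r-R,x_3)$. The weight
$$b(x)=\int_\Gamma e^{-\alpha|x-x'|}\,ds(x')$$
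satisfies
$$\Delta b\le\alpha^2b,\qquad |\nabla b|\le\alpha b,\qquad ce^{-\alpha|y|}\le b\le Ce^{-\alpha|y|/2}.$$
Let $\mathcal X$ be the space of continuous axisymmetric functions, even in $x_3$, with finite norm $\|w\|=\sup|w|/b$.

Let $U_0$ be $U(y)$, smoothly cut off between $|y|=R/4$ and $|y|=R/2$. Let $Z=\zeta(|y|)\,\partial_1U$, where $\zeta\ge0$ is a fixed nonzero smooth function of compact support.

### The electric potential

Let $g$ be axisymmetric with $|g|\le e^{-\alpha|y|/2}$. Its mass in any ball of radius $s$ is at most $C\min(s^3,s,R)$. Hence $|\nabla G*g|\le C$ and $|G*g|\le C\log R$.

For $x\in\Gamma$ we have $|x-x'|^2=|y'|^2+4Rr'\sin^2(\vartheta/2)$, where $\vartheta$ is the relative angle. Integrating in $\vartheta$ gives
$$(G*g)|_\Gamma=\frac{\log R}{2\pi}\int g\,dy+O(1).$$

Put $\mathcal Tg=(G*g)|_\Gamma-G*g$, so that $|\mathcal Tg|\le C\min(|y|,\log R)$. For $w$ in a bounded subset of $\mathcal X$, the map
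$$\Theta\mapsto\beta\,\mathcal T\big((\Omega_0+\eta\Theta)w^2\big)$$
is a contraction in the norm $\sup|\Theta|/(1+|y|)$. Its fixed point $\Theta[w]$ solves the second equation of (7.1), and
$$|\Theta[w]|\le C\min(\beta|y|,1),\qquad |\Theta[w]-\Theta[\tilde w]|\le C\min(\beta|y|,1)\,\|w-\tilde w\|,\tag{7.3}$$
$$\Theta[w](\infty)=\frac t{\mathsf m}\int w^2\,dy+O(\beta).\tag{7.4}$$

The maximum principle gives $0\le\Omega\le\Omega(\infty)$. So for $\|w-U_0\|\le\sqrt\beta$,
$$\mathcal V[w]\ge\mu\big(\Theta[w](\infty)\big)=\mu(t)+o(1)\ge4\alpha^2 .$$

### The linear problem

Let $\mathcal L=-\Delta+\mathcal V[U_0]-f'(U_0)$. We claim that for small $\beta$ and every $g\in\mathcal X$, the problem
$$\mathcal L\varphi=g+\lambda Z,\qquad \int\varphi Z\,dy=0$$
has a unique solution $(\varphi,\lambda)\in\mathcal X\times\mathbb R$, and that $\|\varphi\|+|\lambda|\le C\|g\|$.

For a large fixed $d_0$, the potential of $\mathcal L$ is at least $2\alpha^2$ on $\{|y|\ge d_0\}$. Thus $\mathcal Lb\ge\alpha^2b$ there, and the maximum principle gives
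$$\|\varphi\|\le C\Big(\sup_{|y|\le d_0}|\varphi|+\|g\|+|\lambda|\Big).\tag{7.5}$$

Suppose the claimed estimate fails along a sequence with $\beta\to0$, $\|\varphi\|+|\lambda|=1$ and $\|g\|\to0$. A subsequence converges locally in $y$. By (7.3), the limit satisfies
$$(-\Delta_y+\nu-f'(U))\varphi=\lambda Z\quad\text{in }\mathbb R^2 .$$
It decays exponentially, is even in $y_2$, and is orthogonal to $Z$. Testing with $\partial_1U$ gives $\lambda=0$. Nondegeneracy and orthogonality then give $\varphi=0$. This contradicts (7.5).

Existence follows from the Fredholm alternative. Indeed, the barrier $b$ shows that $-\Delta+\mathcal V[U_0]$ has a bounded inverse on $\mathcal X$, and $f'(U_0)$ and $Z$ have compact support.

### The nonlinear problem

We solve
$$-\Delta w+\mathcal V[w]w-f(w)=\lambda Z,\qquad w=U_0+\varphi,\qquad \int\varphi Z\,dy=0.\tag{7.6}$$
By (7.3) and $\Delta=\Delta_y+r^{-1}\partial_{y_1}$, the left side at $w=U_0$ has norm $O(\beta)$. After subtracting this error and $\mathcal L\varphi$, the remainder is
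$$\big(\mathcal V[U_0+\varphi]-\mathcal V[U_0]\big)(U_0+\varphi)-\big(f(U_0+\varphi)-f(U_0)-f'(U_0)\varphi\big).$$
On $\{\|\varphi\|\le\sqrt\beta\}$ it has Lipschitz constant $o(1)$. This follows from (7.3), the bound $|y|U_0\le Cb$, and the continuity of $f'$.

The contraction principle gives a unique solution of (7.6) in this ball. It satisfies $\|\varphi\|+|\lambda|\le C\beta$, and interior estimates give $|\nabla\varphi|\le C\beta b$.

For fixed $\beta$, the multiplier $\lambda$ is continuous in $t$. Indeed, if $t_n\to t$, every locally convergent subsequence of the solutions converges to a solution of (7.6) at $t$ in the same ball, and that solution is unique.

### Choice of the radius

Put $\Psi=\Theta(\infty)-\Theta=\beta G*(\Omega w^2)$. Then $\nabla\mathcal V=2\Omega\nabla\Psi$, and the homogeneity of $G$ gives
$$\int\Omega w^2\,x\cdot\nabla\Psi=-\tfrac12\int\Omega w^2\Psi .$$
Multiply (7.6) by $x\cdot\nabla w$ and integrate over $\mathbb R^3$:
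$$\lambda\int Z\,x\cdot\nabla w=\int\Big(-\tfrac12|\nabla w|^2-\tfrac32\mathcal Vw^2+3H(w)+\tfrac12\Omega\Psi w^2\Big).$$
The integral on the left equals $2\pi R^2\big(\int\zeta(\partial_1U)^2dy+o(1)\big)$, so it is positive. By (7.2)–(7.4), the right side equals
$$\pi R\,\mathsf m\,\big(\Omega_0t-\tau+o(1)\big).$$

Hence $\lambda(t_-)<0<\lambda(t_+)$ for every small $\beta$, and $\lambda$ vanishes at some $t$ in between. For that $t$ we have a solution of (7.1), and so a Q-ball with $A=0$ and $0<\omega<1$. The function $w$ is positive on a large fixed neighbourhood of $\Gamma$, and hence everywhere by the maximum principle.

Finally,
$$\int\Omega w^2\,dx=2\pi R\,(\Omega_0\mathsf m+o(1)),\qquad R\ge e^{c/\beta}.$$
In case (a) this integral is $Q$, and $\beta=q^2$. In case (b), $Q$ is this integral multiplied by $\eta^{2/(p-2)-3/2}$, which is a constant times a fixed power of $\beta$. So $Q\to\infty$ as $\beta\to0$. ∎
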